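# A necessary and sufficient Keller–Osserman condition for parabolic equations with absorption depending on the solution and its gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-\operatorname{div}a(t,x,u,\nabla u)+g(t,x,u,\nabla u)=f$ with locally integrable data and no condition at infinity. Here $a$ is a Leray–Lions field with $p$-growth, and $g\operatorname{sign}u\ge H(|u|,|\nabla u|)$ for large $|u|$, where $H$ is only assumed nondecreasing. We give one integral condition on $H$ that implies local a priori estimates, solvability of the Cauchy problem, and existence of large solutions. For the $p$-Laplacian with $p\ge2$ we prove that the condition is also necessary, in the class of solutions bounded from below. The result contains the existence theorems of Leonori and Petitta and removes their convexity, smoothness and technical hypotheses. For their model $u|\nabla u|^q$ it replaces $q>p-1$ by the optimal condition $q>p-2$.

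## 1. Introduction

### 1.1 Setting

Let $N\ge1$, $1<p<\infty$, $0<T<\infty$, and let $\Omega\subseteq\mathbb R^N$ be open. Write $\omega_T=(0,T)\times\omega$, $\mathcal L^1=L^1(0,T;L^1_{\rm loc}(\Omega))$ and $T_ks=\max\{-k,\min\{k,s\}\}$. We consider

$$u_t-\operatorname{div}a(t,x,u,\nabla u)+g(t,x,u,\nabla u)=f\ \text{ in }\Omega_T,\qquad u(0)=u_0, \tag{P}$$

with $f\in\mathcal L^1$ and $u_0\in L^1_{\rm loc}(\Omega)$. The functions $a$ and $g$ are Carathéodory. Throughout, $H:[0,\infty)^2\to[0,\infty)$ is nondecreasing in each variable. We use the following hypotheses, with $\alpha,\beta,L>0$.

* **(A)** $a(t,x,s,\xi)\cdot\xi\ge\alpha|\xi|^p$, $\ |a(t,x,s,\xi)|\le\beta|\xi|^{p-1}$, and $(a(t,x,s,\xi)-a(t,x,s,\xi'))\cdot(\xi-\xi')>0$ for $\xi\ne\xi'$.
* **(G1)** For each $k>0$ there are $g_k\in\mathcal L^1$ and $\gamma_k>0$ with $|g(t,x,s,\xi)|\le g_k(t,x)+\gamma_k|\xi|^p$ for $|s|\le k$.
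* **(G2)** $g(t,x,s,\xi)\operatorname{sign}s\ge H(|s|,|\xi|)$ for $|s|\ge L$.

We use the notion of solution of [LP]. A *renormalized solution* is a function $u\in L^\infty(0,T;L^1_{\rm loc}(\Omega))$ with the following properties.

1. $T_ku\in L^p(0,T;W^{1,p}_{\rm loc}(\Omega))$ for all $k$. The field $A=a(t,x,u,\nabla u)$ and the function $g=g(t,x,u,\nabla u)$ belong to $\mathcal L^1$.
2. For every $S\in W^{2,\infty}(\mathbb R)$ with $S'$ compactly supported,
$$\partial_tS(u)-\operatorname{div}(S'(u)A)+S''(u)A\cdot\nabla u+S'(u)g=S'(u)f,\qquad S(u)(0)=S(u_0), \tag{1.1}$$
in the weak sense, with test functions in $C^1_c([0,T)\times\Omega)$.
3. For every compact $E\subset[0,T)\times\Omega$,
$$\lim_{j\to\infty}\iint_{E\cap\{j\le|u|\le j+1\}}A\cdot\nabla u=0. \tag{1.2}$$

If $\Omega$ is bounded and also $k-T_ku\in L^p(0,T;W_0^{1,p}(\Omega))$ for all $k>0$, then $u$ is a *large solution*. This expresses the condition $u=+\infty$ on the lateral boundary.

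### 1.2 Known results

For absorption of order zero, $g=b(u)$, existence without growth restrictions on the data is due to Boccardo, Gallouët and Vázquez [BGV] and to Leoni and Pellacci [LeP]. The growth condition there is of Keller–Osserman type: $\int^\infty(sb(s))^{-1/p}\,ds<\infty$. First order terms are allowed in [LeP], but the local estimates come from $b$.

For absorption through the gradient, the most general result I know is that of Leonori and Petitta [LP]. They construct solutions in $\mathbb R^N$ and large solutions when $H(s,w)=h(w^{p-1})$, where $h$ is $C^2$ and convex, $h(0)=0$, and

$$\int^\infty\frac{d\tau}{h(\tau)}<\infty,\qquad \limsup_{\tau\to\infty}\frac{\tau^2h''(\tau)}{\tau h'(\tau)-h(\tau)}<\infty. \tag{1.3}$$

They expect that the second condition can be removed.

Bidaut-Véron [B] obtained finer local estimates for $u_t-\Delta u+|\nabla u|^q=0$ with $q>1$. Global decay estimates for product nonlinearities are in [BD]. For $p<2$ and $g=0$, local estimates hold without absorption [DH, MP]. Failure of the Keller–Osserman condition for zero order terms is studied in [NV, SV]. For elliptic equations, Keller–Osserman conditions are known for product and sum nonlinearities (see [MRS, FQS]), and for zero order terms with rough coefficients (see [SS]).

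### 1.3 New results

Define

$$\sigma(w)=\inf\{s\ge1:\ sH(s,w)\ge w^p\}\in[1,\infty].$$

Our condition is

$$\int_{w_0}^\infty\frac{\sigma(w)}{w^2}\,dw<\infty\quad\text{for some }w_0>0. \tag{KO}$$

**Theorem 1 (existence).** *Assume (A), (G1), (G2), and either (KO) or $p<2$.*

*(i) For every open $\Omega\subseteq\mathbb R^N$, every $f\in\mathcal L^1$ and every $u_0\in L^1_{\rm loc}(\Omega)$, problem (P) has a renormalized solution $u\in C([0,T];L^1_{\rm loc}(\Omega))$.*

*(ii) If moreover $\Omega$ is bounded, $g_k,f^-\in L^1(\Omega_T)$ and $u_0^-\in L^1(\Omega)$, then $u$ can be chosen to be a large solution.*

*In both cases $u\ge-L$ if $f\ge0$ and $u_0\ge0$.*

The main step is a local estimate valid for every renormalized solution.

**Theorem 2 (local estimate).** *Let $p\ge2$ and assume (A) and (KO). Given $R,\bar F>0$, there is $C_*=C_*(N,p,\alpha,\beta,H,R,\bar F)$ with the following property. Let $B_{4R}\Subset\Omega$, and let $u$ be a renormalized solution such that*

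$$g(t,x,u,\nabla u)\operatorname{sign}u\ge H(|u|,|\nabla u|)\quad\text{a.e. on }\{|u|\ge L\}. \tag{1.4}$$

*Suppose that $m\ge L$ and*

$$F_m:=\int_0^T\!\!\int_{B_{4R}}(|f|-m)^++\int_{B_{4R}}(|u_0|-m)^+\le\bar F .$$

*Then, with $k(t)=(C_*+m)(1+t)$,*

$$\operatorname*{ess\,sup}_{0<t<T}\int_{B_R}(|u|-k(t))^+\ +\iint_{(B_{2R})_T\cap\{|u|>k(t)\}}|\nabla u|^{p-1}\le\Big(4+\frac{2\beta}R\Big)F_m .$$

In particular, if $|f|,|u_0|\le m$ on $B_{4R}$, then $|u|\le(C_*+m)(1+t)$ on $B_R$.

**Theorem 3 (necessity).** *Let $p\ge2$, $a=|\xi|^{p-2}\xi$ and $f=0$. Let $g$ satisfy (G1) with constant $g_k$, and suppose that $g(t,x,s,\xi)\le H(|s|,|\xi|)$, where $H$ does not satisfy (KO).*

*(i) There is a nonnegative $u_0\in C^\infty(\mathbb R^N)$, depending only on $N,p,H$, for which (P) has no renormalized solution in $(0,T)\times\mathbb R^N$ that is bounded from below. This holds for every $T>0$.*

*(ii) In a nonempty bounded open set there is no large solution bounded from below, for any $u_0$ and $T$.*

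Theorems 1 and 3 immediately give a characterization.

**Corollary 4.** *Suppose that $H(s,w)\le C(s)(1+w^p)$, that $|g|\le H(|s|,|\xi|)$, and that $g\operatorname{sign}s=H(|s|,|\xi|)$ for $|s|\ge L$. For the equation $u_t-\Delta_pu+g=0$, the following are equivalent.*

1. *Every $0\le u_0\in L^1_{\rm loc}(\mathbb R^N)$ admits a renormalized solution bounded from below.*
2. *Some nonempty bounded open set (equivalently, every such set) carries a large solution bounded from below.*
3. *Either $p<2$ or (KO) holds.*

**Examples.** Let $p\ge2$.

(a) If $H=h(w^{p-1})$, then $\sigma(w)=\max\{1,w^p/h(w^{p-1})\}$, and (KO) reads $\int^\infty d\tau/h(\tau)<\infty$. So Theorem 1 contains both existence theorems of [LP], with $h$ merely nondecreasing and without the second condition in (1.3).

This does not reduce to the convex case. Let $\tau_0=0$, $\tau_i=e^{i^3}$ for $i\ge1$, and $h(\tau)=\min\{\tau^{p'},i^2\tau_i\}$ on $(\tau_{i-1},\tau_i]$. Then $\int^\infty d\tau/h<\infty$. A nonnegative convex minorant $\tilde h$ with $\tilde h(0)=0$ satisfies $\tilde h(\tau)\le i^2\tau$ on $[0,\tau_i]$, so $\int^\infty d\tau/\tilde h=\infty$.

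(b) If $H=b(s)$, Fubini's theorem shows that (KO) is the classical condition $\int^\infty(sb(s))^{-1/p}\,ds<\infty$.

(c) Let $g=|u|^{r-1}u|\nabla u|^q$ with $r>0$ and $0\le q\le p$. Then $\sigma(w)=w^{(p-q)/(r+1)}$ for $w\ge1$, so the exact condition is $r+q>p-1$. For instance, $u_t-\Delta u+u|\nabla u|^q=f$ is solvable for all locally integrable data when $0<q\le2$, whereas [LP] requires $1<q\le2$.

(d) If $H=s^rw^q\log^\gamma(e+s)$ with $r,q,\gamma\ge0$ and $r+q=p-1$, then (KO) holds exactly when $\gamma>r+1$.

**Method.** The estimate in [LP] comes from one cut-off function built from the Legendre transform of $h$. We instead introduce an approximate maximum $M(r)$ of the solution on $B_r$, which is finite even for $L^1$ data. We prove a growth lemma in the spirit of Landis: if $M$ has slope larger than $w$, then it reaches slope $2w$ within a distance of about $\sigma(w)/w$. Under (KO) these distances are summable along $w=2^j$, which bounds the slope.

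The proof uses De Giorgi iteration, the level set estimates of Boccardo and Gallouët [BG], and DiBenedetto's intrinsic scaling [D]. The estimate for $p<2$ follows the known mechanism of [DH, MP]. The compactness argument follows [La, BMP, Po, LP]. We give it in full because the version in [LP] uses (1.3).

## 2. Preliminaries

Monotonicity of $H$ gives

$$\sigma(\lambda w)\le\lambda^p\sigma(w)\qquad(\lambda\ge1). \tag{2.1}$$

Hence (KO) holds if and only if $\sum_{j\ge j_0}2^{-j}\sigma(2^j)<\infty$ for some $j_0$.

Fix odd functions $S_j\in C^2(\mathbb R)$ with $0\le S_j'\le1$ and $|S_j''|\le2$, such that $S'_j=1$ on $[-j,j]$ and $S_j'=0$ outside $[-j-1,j+1]$.

We use the standard chain rule; see [Po, Theorem 1.1] and [DPP]. Let $O$ be bounded and open. Let $Z\in L^p(t_1,t_2;W^{1,p}(O))$ be bounded and satisfy $Z_t=\operatorname{div}X+X_0$ with $X\in L^{p'}$ and $X_0\in L^1$. Then $Z$ is continuous in time with values in $L^1(O)$. Its equation may be tested with $\phi(Z)\zeta$, for Lipschitz $\phi$ and Lipschitz $\zeta$ vanishing on $\partial O$, and the time term may be integrated by parts.

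The proof, by mollification in time, also covers two variants.

* One may test with $P_s(Z,y)\zeta$, where $P\in C^1$, $P_s$ is Lipschitz, $y\in L^p(t_1,t_2;W^{1,p}(O))$, and $y,y_t$ are bounded.
* One may take $\zeta=1$ if $\phi=0$ on $(-\infty,0]$ and $Z^+\in L^p(t_1,t_2;W^{1,p}_0(O))$. Indeed, the positive part of a time average of $Z$ is at most the time average of $Z^+$.

### A De Giorgi class for $L^1$ data

A *cylinder* is a set $\mathcal C=I\times B$, with $I$ an open interval and $B$ an open ball. Let $G\ge0$ be measurable and let $\mu$ be a finite nonnegative measure on $\mathcal C$.

We write $v\in DG(\mathcal C;G,\mu)$ if $0\le v\in L^\infty(I;L^1(B))$, $T_hv\in L^p(I;W^{1,p}(B))$ for all $h$, $|\nabla v|^{p-1}\in L^1(\mathcal C)$, and the following holds. For every bounded cylinder $\mathcal C'\subseteq\mathcal C$, every Lipschitz $\zeta:\overline{\mathcal C'}\to[0,1]$ vanishing on the parabolic boundary of $\mathcal C'$, and all $k\ge0$, $h>0$,

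$$\begin{aligned}&\max\Big\{\operatorname*{ess\,sup}_t\int(v-k)^+\zeta,\ \ \frac\alpha h\iint_{\{k<v\le k+h\}}|\nabla v|^p\zeta,\ \ \iint_{\{v>k\}}G\zeta\Big\}\\&\qquad\le\iint_{\{v>k\}}\Big[(v-k)|\zeta_t|+\beta|\nabla v|^{p-1}|\nabla\zeta|\Big]+\mu(\mathcal C').\end{aligned} \tag{2.2}$$

All integrals are taken in $\mathcal C'$.

The class is invariant under intrinsic scaling. Let $k\ge0$, $d,\ell>0$ and $\theta=\ell^pd^{2-p}$. A change of variables shows that

$$\tilde v(\tau,y)=d^{-1}\big(v(t_0+\theta\tau,x_0+\ell y)-k\big)^+ \tag{2.3}$$

belongs to the class with $\tilde G=\ell^pd^{1-p}G$, and with $\tilde\mu$ equal to the image of $\mu/(d\ell^N)$. On corresponding sets,

$$\iint|\nabla v|^{p-1}\,dx\,dt=d\ell^{N+1}\iint|\nabla\tilde v|^{p-1}\,dy\,d\tau\qquad\text{within }\{v>k\}. \tag{2.4}$$

**Lemma 5.** *Assume (A). Let $u$ be a renormalized solution satisfying (1.4), and let $B\Subset\Omega$, $m\ge L$ and $m',K\ge0$. For either sign, put*

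$$v=(\pm u-m-(m'+K)t)^+\ \text{ for }t>0,\qquad v=0\ \text{ for }t<0.$$

*Then $v\in DG((-\infty,T)\times B;G,\mu)$, where $G=K+|g|\ge K+H(v,|\nabla v|)$ on $\{v>0\}$ and*

$$\mu=(|f|-m')^+1_{\{v>0\}}\,dx\,dt+\delta_{t=0}\otimes(|u_0|-m)^+dx .$$

*Proof.* By symmetry, take the plus sign. Let $\phi(s)=\min\{(s-k)^+/h,1\}$ and $\Phi(s)=\int_0^s\phi$. Let $\mathcal C'=(t_1,t_2)\times B'$. We may assume $t_2>0$.

Take $S=S_j$ in (1.1), and test on $(t_1^+,\tau)$, with $\tau<t_2$, by $\phi\big(S_j(u)-m-(m'+K)t\big)\zeta$. This function equals $\phi(v)\zeta$ for large $j$. As $j\to\infty$, the term containing $S_j''$ vanishes by (1.2). For a.e. $\tau$ we obtain

$$\begin{aligned}&\int\Phi(v(\tau))\zeta(\tau)+\int_{t_1^+}^\tau\!\!\int\big[\alpha\phi'(v)|\nabla v|^p+(K+|g|)\phi(v)\big]\zeta\\&\qquad\le\iint_{\mathcal C'}\big[\Phi(v)|\zeta_t|+\beta\phi(v)|\nabla v|^{p-1}|\nabla\zeta|\big]+\mu(\mathcal C').\end{aligned}$$

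The initial datum contributes only if $t_1<0$, and its contribution is then included in $\mu(\mathcal C')$.

Now $\phi(s)\le1_{\{s>k\}}$ and $\Phi(s)\le(s-k)^+$, with convergence as $h\to0$. This gives the three bounds in (2.2). ∎

For $v$ as in Lemma 5 and balls $B_r$ concentric with $B$, set

$$J(r,k)=\iint_{(B_r)_T\cap\{v>k\}}|\nabla v|^{p-1}.$$

Since $v=0$ for $t<0$, we may take $\zeta$ independent of $t$ for $t\ge0$. Writing $\|\mu\|$ for the total mass, we get, for $r<r'$ with $B_{r'}\subseteq B$,

$$\begin{aligned}&\max\Big\{\operatorname*{ess\,sup}_t\int_{B_r}(v-k)^+,\ \frac\alpha h\iint_{(B_r)_T\cap\{k<v\le k+h\}}|\nabla v|^p,\ \iint_{(B_r)_T\cap\{v>k\}}G\Big\}\\&\qquad\le\frac{\beta J(r',k)}{r'-r}+\|\mu\|.\end{aligned} \tag{2.5}$$

## 3. Proof of Theorem 2

In this section $p\ge2$, $Q_\rho=(-\rho,0)\times B_\rho$ and $\Lambda=10+2^p$. The constants $C$, $\varepsilon_0$ and $\varepsilon$ depend only on $N,p,\alpha,\beta$.

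**Lemma 6.** *There is $\varepsilon_0\in(0,1)$ such that, if $v\in DG(Q_2;G,\mu)$ and $\iint_{Q_2}(v+|\nabla v|^{p-1})\le\varepsilon_0$, then*

$$\iint_{Q_1\cap\{v>1\}}|\nabla v|^{p-1}\le\mu(Q_2). \tag{3.1}$$

*Proof.* Put $k_n=1-2^{-n}$, $\rho_n=1+2^{-n}$ and

$$Y_n=\iint_{Q_{\rho_n}\cap\{v>k_n\}}\big(v-k_n+|\nabla v|^{p-1}\big)\le\varepsilon_0 .$$

Each $Y_n$ bounds the left side of (3.1). We may therefore assume that $Y_n>\mu(Q_2)$ for all $n$, and it suffices to show $Y_n\to0$.

Let $z=(v-k_n)^+$, $E=C2^nY_n$ and $B=B_{\rho_{n+1}}$. All sets and integrals below are in $Q_{\rho_{n+1}}$. By (2.2),

$$\operatorname*{ess\,sup}_t\int_Bz\le E,\qquad\iint|\nabla T_hz|^p\le hE\quad(h>0).$$

Let $p_*=p+p/N$, so that $p_*>2$. The Gagliardo–Nirenberg inequality on $B$ reads

$$\|y\|_{p_*}^{p_*}\le C\|\nabla y\|_p^p\|y\|_1^{p/N}+C\|y\|_1^{p_*}.$$

Apply it to $y=T_hz$ and integrate in time. Since $Y_n\le1$, for $h\ge2^{-n-1}$ we get

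$$|\{z>h\}|\le Ch^{-p_*}\big(hE^{1+p/N}+E^{p_*}\big)\le C^{n+1}Y_n^{1+p/N}h^{1-p_*}.$$

By Hölder's inequality,

$$\begin{aligned}\iint_{\{h<z\le2h\}}(z+|\nabla z|^{p-1})&\le2h|\{z>h\}|+(2hE)^{(p-1)/p}|\{z>h\}|^{1/p}\\&\le C^{n+1}Y_n^{1+1/N}\big(h^{2-p_*}+h^{-1/N}\big).\end{aligned}$$

Summing over $h=2^{i-n-1}$, $i\ge0$, gives $Y_{n+1}\le C^{n+1}Y_n^{1+1/N}$. Hence $Y_n\to0$ if $\varepsilon_0$ is small. ∎

The next lemma shows that strong absorption produces the smallness required in Lemma 6.

**Lemma 7.** *There is $\varepsilon\in(0,1)$ with the following property. Let $v\in DG(Q_3;G,\mu)$ satisfy*

$$\mu(Q_3)\le1,\qquad\iint_{Q_3\cap\{v>\Lambda\}}\big(v-\Lambda+|\nabla v|^{p-1}\big)\le\varepsilon. \tag{3.2}$$

*Assume one of the following:*

*(a) $G\ge1/\varepsilon$ on $\{v>0\}$;*

*(b) $G\ge1/\varepsilon$ on $\{v>\varepsilon,\ |\nabla v|>\varepsilon\}$, and $\int_{-2}^0\int_{B'}v\le\varepsilon$ for some ball $B'\subset B_2$ of radius $1/4$.*

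*Then (3.1) holds.*

*Proof.* Let $y=T_\Lambda v$. Fix a Lipschitz cut-off $\eta$ on $Q_3$ that vanishes on the parabolic boundary and equals $1$ on $Q_2$. Let $\mathcal R<\infty$ be the right side of (2.2) for $k=0$ and $\zeta=\eta^p$. By (3.2), Hölder's inequality and (2.2) with $h=\Lambda$,

$$\mathcal R\le C+C\iint_{Q_3}|\nabla y|^{p-1}\eta^{p-1}\le C+C\mathcal R^{(p-1)/p}.$$

Thus $\mathcal R\le C$, and (2.2) gives

$$\iint_{Q_2}|\nabla y|^p\le C,\qquad\iint_{Q_2\cap\{v\le\varepsilon\}}|\nabla y|^p\le C\varepsilon,\qquad\iint_{Q_2\cap\{v>0\}}G\le C.$$

In both cases the set $D=Q_2\cap\{v>\varepsilon,|\nabla v|>\varepsilon\}$ has measure at most $C\varepsilon$. Covering $Q_2$ by $\{v\le\varepsilon\}$, $\{|\nabla v|\le\varepsilon\}$ and $D$, we find

$$\iint_{Q_2}|\nabla y|^{p-1}\le C\varepsilon^{(p-1)/p}+C\varepsilon^{p-1}+C\varepsilon^{1/p}\le C\varepsilon^{1/p}.$$

In case (a), $\iint_{Q_2}y\le\Lambda|Q_2\cap\{v>0\}|\le C\varepsilon$. In case (b), Poincaré's inequality on each time slice and $p-1\ge1$ give

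$$\iint_{Q_2}y\le C\iint_{Q_2}|\nabla y|+C\int_{-2}^0\!\int_{B'}y\le C\varepsilon^{1/(p(p-1))}.$$

With (3.2), this shows $\iint_{Q_2}(v+|\nabla v|^{p-1})\le C\varepsilon^{1/(p(p-1))}$ in both cases. For small $\varepsilon$, Lemma 6 applies. ∎

### The approximate maximum

Let $u$ be as in Theorem 2, with $B_{4R}$ centered at the origin. Take $v$ from Lemma 5 with $B=B_{4R}$, $m'=m$ and any $K\ge0$. Then $\|\mu\|\le F_m$. Fix $F$ with $F_m<F\le\bar F+1$, and define

$$M(r)=\min\{k\ge0:\ J(r,k)\le F\},\qquad0<r\le4R .$$

The function $J(r,\cdot)$ is nonincreasing, right continuous, and tends to zero. So $M$ is well defined, finite and nondecreasing.

**Lemma 8 (growth lemma).** *Let $d,\ell>0$ satisfy*

$$\ell\le\min\{R/5,\ 5^{-N}/2\},\qquad4(1+\beta)(\bar F+1)\le\varepsilon d\ell^{N+1}. \tag{3.3}$$

*Let $2R\le r\le4R-5\ell$ and $k\ge0$, and suppose that $M(r+5\ell)\le k+\Lambda d$. Assume one of the following:*

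*(a) $K\ge\varepsilon^{-1}d^{p-1}\ell^{-p}$;*

*(b) $k=M(r)$ and $H(\varepsilon d,\varepsilon d/\ell)\ge\varepsilon^{-1}d^{p-1}\ell^{-p}$.*

*Then $M(r+\ell)\le k+d$.*

*Proof.* Let $x_0\in B_{r+\ell}$ and $t_0\le T$, and define $\tilde v$ on $Q_3$ by (2.3). We check the hypotheses of Lemma 7.

We have $J(r+5\ell,k+\Lambda d)\le F$. By (2.5),

$$\operatorname*{ess\,sup}_t\int_{B_{r+4\ell}}(v-k-\Lambda d)^+\le\frac{(1+\beta)F}{\ell}.$$

Since $B_{3\ell}(x_0)\subset B_{r+4\ell}$, it follows from (2.4) and (3.3) that

$$\iint_{Q_3\cap\{\tilde v>\Lambda\}}\big(\tilde v-\Lambda+|\nabla\tilde v|^{p-1}\big)\le\frac{3(1+\beta)F+F}{d\ell^{N+1}}\le\varepsilon .$$

Also $\tilde\mu(Q_3)\le F/(d\ell^N)\le1$. So (3.2) holds.

In case (a), $\tilde G\ge1/\varepsilon$ on $\{\tilde v>0\}$.

In case (b), on the set $\{\tilde v>\varepsilon,|\nabla\tilde v|>\varepsilon\}$ we have $v>\varepsilon d$ and $|\nabla v|>\varepsilon d/\ell$. Hence $\tilde G\ge1/\varepsilon$ there. The set $B_{2\ell}(x_0)\cap B_{r-\ell/2}$ contains a ball of radius $\ell/4$: center it at $x_0$ if $|x_0|\le r-\ell$, and otherwise move $x_0$ a distance $7\ell/4$ towards the origin. Let $B'$ be the rescaled ball. Since $J(r,k)\le F$, estimate (2.5) gives

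$$\int_{-2}^0\!\int_{B'}\tilde v\le\frac{2(1+2\beta)F}{d\ell^{N+1}}\le\varepsilon .$$

Lemma 7 therefore applies in both cases. Scaling back,

$$\int_{t_0-\theta}^{t_0}\int_{B_\ell(x_0)}1_{\{v>k+d\}}|\nabla v|^{p-1}\le\ell\,\mu\big((t_0-2\theta,t_0)\times B_{2\ell}(x_0)\big).$$

Sum over $t_0=T,T-\theta,T-2\theta,\dots$ and over $x_0$ in a maximal $\ell$-separated subset of $B_{r+\ell}$. The smaller cylinders cover $(B_{r+\ell})_T$ up to a null set. The larger ones overlap at most $2\cdot5^N$ times. Hence

$$J(r+\ell,k+d)\le2\cdot5^N\ell F\le F. \qquad ∎$$

### Conclusion of the proof

For large $j$ set

$$\ell_j=\varepsilon^{-p}2^{-j}\sigma(2^j)+j^{-2},\qquad d_j=\varepsilon^{-1}2^j\ell_j .$$

By (KO), these numbers are finite and $\sum\ell_j<\infty$. By (2.1), $\ell_{j+1}\le2^{p-1}\ell_j$. Since $\ell_j\ge j^{-2}$, both $d_j$ and $d_j\ell_j^{N+1}$ tend to infinity.

The number $s=\varepsilon^p2^j\ell_j$ satisfies $\sigma(2^j)<s\le\varepsilon d_j$. Therefore

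$$H(\varepsilon d_j,\varepsilon d_j/\ell_j)\ge H(s,2^j)\ge\frac{2^{jp}}{s}=\varepsilon^{-1}d_j^{p-1}\ell_j^{-p}. \tag{3.4}$$

Choose $j_0$ so that $5\sum_{j\ge j_0}\ell_j\le R$ and every pair $(d_j,\ell_j)$ with $j\ge j_0$ satisfies (3.3). This choice depends only on $N,p,\alpha,\beta,H,R,\bar F$. Put

$$d=d_{j_0},\qquad\ell=\ell_{j_0},\qquad K=\varepsilon^{-1}d^{p-1}\ell^{-p},$$

and define $v$ and $M$ with this $K$.

*Step 1: a bound on the slope of $M$.* We claim that

$$M(r+\ell)\le M(r)+d\qquad\text{for }2R\le r\le3R. \tag{3.5}$$

Suppose this fails at some $r=r_{j_0}$. We construct radii $r_j$, $j\ge j_0$, such that

$$r_j\le r_{j+1}\le r_j+5\ell_j,\qquad M(r_j+\ell_j)-M(r_j)>d_j .$$

All radii used will lie in $[2R,4R]$, because $5\sum_{j\ge j_0}\ell_j\le R$.

Given $r_j$, Lemma 8(b) and (3.4) force

$$M(r_j+5\ell_j)-M(r_j)>\Lambda d_j .$$

Cover $[r_j,r_j+5\ell_j]$ by consecutive intervals of length $\ell_{j+1}$, starting at $r_j$. Their number is

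$$\Big\lceil\frac{5\ell_j}{\ell_{j+1}}\Big\rceil\le(5+2^{p-1})\frac{\ell_j}{\ell_{j+1}}=\frac{\Lambda d_j}{d_{j+1}} .$$

On one of them $M$ increases by more than $d_{j+1}$. Let $r_{j+1}$ be its left endpoint.

It follows that $M(4R)\ge d_j$ for all $j\ge j_0$. This is impossible, so (3.5) holds.

*Step 2: a bound on $M$.* Suppose that $M(2R+\ell)>2d$, and put $k=M(2R+\ell)-2d$. By (3.5),

$$M(2R+5\ell)\le k+6d\le k+\Lambda d .$$

Lemma 8(a) with $r=2R$ gives $M(2R+\ell)\le k+d$, a contradiction.

Thus $J(2R,2d)\le F$. Letting $F\downarrow F_m$ gives $J(2R,2d)\le F_m$. By (2.5),

$$\operatorname*{ess\,sup}_t\int_{B_R}(v-2d)^+\le(1+\beta/R)F_m .$$

Adding these estimates for both signs proves Theorem 2, with $C_*=\max\{2d,K\}$. ∎

## 4. Uniform tail estimates

**Proposition 9.** *Assume (A), and either (KO) or $p<2$. Let $u_n$ be renormalized solutions in a neighborhood of $\overline{B_{4R}}$, with data $|f_n|\le|f|$ and $|u_{0n}|\le|u_0|$. Suppose that their lower order terms $g^n$ satisfy (1.4) with the same $H$ and $L$. Then, as $k\to\infty$ and uniformly in $n$,*

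$$\begin{aligned}\operatorname*{ess\,sup}_t\int_{B_R}(|u_n|-k)^+&+\iint_{(B_R)_T\cap\{|u_n|>k\}}\big(|\nabla u_n|^{p-1}+|g^n|\big)\\&+\iint_{(B_R)_T\cap\{k\le|u_n|\le k+1\}}|\nabla u_n|^p\ \longrightarrow\ 0 .\end{aligned} \tag{4.1}$$

*Proof.* We first show that

$$\lim_{k\to\infty}\sup_n\iint_{(B_{2R})_T\cap\{|u_n|>k\}}|\nabla u_n|^{p-1}=0. \tag{4.2}$$

For $p\ge2$ this follows from Theorem 2, since $F_m\to0$ as $m\to\infty$, uniformly in $n$.

Let $p<2$. Apply Lemma 5 on $B_{4R}$ to $v=(\pm u_n-L)^+$. The mass $\|\mu\|$ is bounded independently of $n$. For $2R\le r<r'\le4R$ put

$$E=1+\|\mu\|+\frac{\beta J(r',0)}{r'-r}.$$

By (2.5), in $(B_r)_T$ we have $|\{v>h\}|\le TE/h$ and $\iint|\nabla T_hv|^p\le hE/\alpha$. Hölder's inequality on the sets $\{2^ih<v\le2^{i+1}h\}$ and on $\{v\le h\}$ gives

$$J(r,h)\le CEh^{(p-2)/p},\qquad J(r,0)\le C(hE)^{(p-1)/p}+J(r,h). \tag{4.3}$$

Taking $h=E$ yields $J(r,0)\le CE^\vartheta$, where $\vartheta=2(p-1)/p<1$. By Young's inequality,

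$$J(r,0)\le\tfrac12J(r',0)+C(r'-r)^{-\vartheta/(1-\vartheta)}+C .$$

Since $J(4R,0)<\infty$, the standard iteration lemma [G, Lemma 6.1] bounds $J(3R,0)$ uniformly in $n$. Now (4.3) with $r=2R$ and $r'=3R$ gives (4.2).

For any $p$, apply (2.5) to $v=(\pm u_n-k)^+$, with one large $k$ and radii $3R/2<2R$. By (4.2), $u_n$ is bounded in $L^\infty(0,T;L^1(B_{3R/2}))$. Hence, uniformly in $n$,

$$\iint_{(B_{3R/2})_T\cap\{|u_n|>k\}}|f|+\int_{B_{3R/2}}(|u_0|-k)^+\to0\qquad(k\to\infty).$$

This quantity bounds $\|\mu\|$ in Lemma 5 for $B=B_{3R/2}$, $m=k$ and $m'=K=0$. Applying (2.5) at level zero, with $h=1$ and radii $R<3R/2$, and using (4.2), we obtain (4.1). ∎

## 5. Proof of Theorem 1

### Step 1: approximation

Replace $H$ by $\min\{H(s,w),s^p\}$. This replaces $\sigma(w)$ by $\max\{\sigma(w),w^{p/(p+1)}\}$, so it preserves (G2) and (KO).

For (i), let $\Omega_n\Subset\Omega$ be open sets increasing to $\Omega$, and let $b_n=0$. For (ii), let $\Omega_n=\Omega$ and $b_n=n$. Put $f_n=T_nf$, $u_{0n}=T_nu_0$ and $\Theta_n=(L+n+nT)^p$. Consider

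$$\partial_tu_n-\operatorname{div}a(t,x,u_n,\nabla u_n)+T_{\Theta_n}\big(g(t,x,u_n,\nabla u_n)\big)=f_n\quad\text{in }(\Omega_n)_T,$$

with lateral value $b_n$ and initial value $u_{0n}$. The lower order term and the data are bounded. By the classical theory of pseudomonotone parabolic operators [Li, LM], there is a weak solution with

$$u_n-b_n\in L^p(0,T;W^{1,p}_0(\Omega_n))\cap C([0,T];L^2(\Omega_n)).$$

Write $A_n$ for its flux and $g^n$ for its lower order term.

Testing with $(\pm u_n-L-n-nt)^+$ gives $|u_n|\le L+n+nT$. Thus $H(|u_n|,|\nabla u_n|)\le\Theta_n$, and so $g^n$ satisfies (1.4). If $f,u_0\ge0$, testing with $(-u_n-L)^+$ gives $u_n\ge-L$.

By the chain rule, $u_n$ is a renormalized solution. Proposition 9 and a finite covering show that (4.1) holds on every $\omega\Subset\Omega$, for all large $n$. Below, "locally" means on each $\omega_T$ with $\omega\Subset\Omega$.

### Step 2: energy bounds and a.e. convergence

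Fix $k\ge L$. Let $b=\gamma_k/\alpha$ and $\varphi(s)=se^{b^2s^2/4}$. Then

$$\psi:=\varphi'-b|\varphi|\ge\tfrac12 .$$

Let $\zeta\in C_c^\infty(\omega)$ with $0\le\zeta\le1$. Test with $\varphi(T_ku_n)\zeta^p$. Use (G1) where $|u_n|\le k$ and the sign condition elsewhere. This gives

$$\frac\alpha2\iint|\nabla T_ku_n|^p\zeta^p\le C+C\iint|\nabla u_n|^{p-1}\zeta^{p-1},$$

with $C$ independent of $n$. In the last integral, the part over $\{|u_n|\le k\}$ is absorbed by Young's inequality. The other part is bounded by (4.1) when $k$ is large. So every truncation $T_ku_n$ is locally bounded in $L^p(0,T;W^{1,p})$.

By (1.1), $\partial_tS_j(u_n)$ is locally bounded in $L^{p'}(0,T;W^{-1,p'})+L^1$. By [Si, Corollary 4], $S_j(u_n)$ is locally relatively compact in $L^1$. Since $|u_n-S_j(u_n)|\le(|u_n|-j)^+$, estimate (4.1) shows that the same is true of $u_n$.

Along a subsequence, $u_n\to u$ a.e., and $T_ku_n\rightharpoonup T_ku$ locally in $L^p(0,T;W^{1,p})$ for every $k$.

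### Step 3: strong convergence of truncations

Keep $k,\varphi,\psi,\omega,\zeta$ as above and fix $j>k$. We use Landes' time regularization [La]. Choose smooth $y_\nu^0$ with

$$|y^0_\nu|\le k,\qquad y_\nu^0\to T_ku_0\ \text{ in }L^1(\omega),\qquad\nu^{-1}\|y_\nu^0\|^p_{W^{1,p}(\omega)}\to0 .$$

Let $y=y_\nu$ solve $y_t=\nu(T_ku-y)$ with $y(0)=y_\nu^0$. Then $|y|\le k$, and $y\to T_ku$ in $L^p(0,T;W^{1,p}(\omega))$ as $\nu\to\infty$.

Put $z=T_ku_n-y$. Write $o(1)$ for quantities that vanish when first $n\to\infty$ and then $\nu\to\infty$. The function $\varphi(z)$ is bounded and tends to zero in measure in this sense. Also, $\nabla T_ku=0$ a.e. on $\{|u|\ge k\}$. Hence, on $\omega_T$,

$$\|\varphi(z)(1+|\nabla y|)\|_{L^p}+\|\varphi(z)(|f|+g_k)\|_{L^1}+\|1_{\{|u_n|>k\}}\nabla y\|_{L^p}=o(1). \tag{5.1}$$

Test the equation for $u_n$ with $\varphi(z)S_j'(u_n)\zeta$.

*The time term.* For $|y|\le k$ define

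$$P(s,y)=\int_y^s\varphi(T_k\tau-y)S_j'(\tau)\,d\tau\ge0,\qquad\text{so that}\quad P_y(s,y)=-\int_y^s\varphi'(T_k\tau-y)S_j'(\tau)\,d\tau .$$

Both functions are bounded and continuous. The time term equals

$$\Big[\int P(u_n,y)\zeta\Big]_{t=0}^{t=T}-\nu\iint P_y(u_n,y)(T_ku-y)\zeta .$$

The contribution at $t=T$ is nonnegative. The contribution at $t=0$ is $o(1)$, because $P(s,T_ks)=0$. As $n\to\infty$, the last term tends to $-\nu\iint P_y(u,y)(T_ku-y)\zeta$. This limit is nonnegative, since $-P_y(u,y)$ and $T_ku-y$ both have the sign of $u-y$ or vanish. So the time term is at least $o(1)$.

*The other terms.* Put $A_n^k=a(t,x,T_ku_n,\nabla T_ku_n)$, which equals $A_n1_{\{|u_n|\le k\}}$ a.e. The fields $A^k_n$ and $S_j'(u_n)A_n$ are bounded in $L^{p'}(\omega_T)$. Using (5.1), we find the following.

* The terms containing $f_n$ or $\nabla\zeta$ are $o(1)$.
* The term containing $S_j''$ has modulus at most $\delta_j$, where $\delta_j$ is independent of $n$ and $\nu$, and $\delta_j\to0$ by (4.1).
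* The principal term is $\iint A_n^k\cdot\nabla z\,\varphi'(z)\zeta+o(1)$.
* On $\{|u_n|>k\}$ we have $g^n\varphi(z)\ge0$. On the complement, $|g^n|\le g_k+bA_n^k\cdot(\nabla z+\nabla y)$. So the lower order term is at least $-b\iint A_n^k\cdot\nabla z\,|\varphi(z)|\zeta+o(1)$.

Altogether,

$$\iint A_n^k\cdot\nabla z\;\psi(z)\zeta\le\delta_j+o(1).$$

Replacing $\nabla z$ by $\nabla(T_ku_n-T_ku)$ costs $o(1)$. For fixed $\nu$, the field $a(t,x,T_ku_n,\nabla T_ku)\psi(z)\zeta$ converges strongly in $L^{p'}$. Its integral against $\nabla(T_ku_n-T_ku)$ therefore tends to zero. Subtract this integral, use $\psi\ge\frac12$, and let $j\to\infty$. We obtain

$$\lim_{n\to\infty}\iint\big[a(t,x,T_ku_n,\nabla T_ku_n)-a(t,x,T_ku_n,\nabla T_ku)\big]\cdot\nabla(T_ku_n-T_ku)\,\zeta=0 .$$

Under (A), this relation and the convergences of Step 2 imply $\nabla T_ku_n\to\nabla T_ku$ locally in $L^p$; see [BMP, Lemma 5].

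### Step 4: passage to the limit

Along a subsequence, $\nabla u_n\to\nabla u$ a.e. By Step 3, (G1), (4.1) and Vitali's theorem,

$$A_n\to a(t,x,u,\nabla u),\qquad g^n\to g(t,x,u,\nabla u)\qquad\text{locally in }L^1 .$$

Moreover $A_n^k$ converges locally in $L^{p'}$, and $\nabla S'(u_n)\rightharpoonup\nabla S'(u)$ locally in $L^p$. We can therefore pass to the limit in (1.1). Property (1.2) follows from (4.1) and Step 3.

The function $Z=S_j(u_n)-S_j(u_{n'})$ solves $Z_t=\operatorname{div}X+X_0$, where $X\to0$ in $L^{p'}$ and $X_0\to0$ in $L^1$, locally, as $n,n'\to\infty$. Testing with $Z\zeta$ gives $\sup_t\int Z^2\zeta\to0$. Together with (4.1), this shows that $u_n$ is Cauchy in $C([0,T];L^1(\omega))$ for every $\omega\Subset\Omega$. This proves (i).

For (ii), let $n\ge k\ge L$ and test with $\varphi(T_ku_n-k)$. This function is nonpositive. It vanishes on the lateral boundary and where $u_n\ge k$. Its product with $g^n$ is nonnegative where $u_n<-k$. Also,

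$$0\le\int_k^s\varphi(T_k\tau-k)\,d\tau\le\varphi(2k)(k-s)^+ .$$

It follows that

$$\frac\alpha2\iint_{\Omega_T}|\nabla T_ku_n|^p\le\varphi(2k)\Big(\|g_k\|_{L^1}+\|f^-\|_{L^1}+k|\Omega|+\|u_0^-\|_{L^1}\Big).$$

So $k-T_ku_n$ is bounded in $L^p(0,T;W_0^{1,p}(\Omega))$, and its limit $k-T_ku$ belongs to this space. The case $k<L$ follows by truncation. ∎

## 6. Proof of Theorem 3

We show that a large value of the solution spreads over an arbitrarily long distance in an arbitrarily short time.

### A spreading subsolution

Fix a smooth nondecreasing $\Psi$ with $\Psi(z)=(e^{2z}-1)/4$ for $z\le\frac12$ and $\Psi(z)=1$ for $z\ge1$. Put

$$D=\big((\Psi')^{p-1}\big)'-(\Psi')^{p-1}.$$

Since $p\ge2$, the function $D$ is bounded, and $D\ge2^{1-p}$ on $[0,\frac12]$. Define

$$C_1=\max\{\sup\Psi',\ \sup|D|\}>1,\qquad\lambda=4(1+2C_1),$$

$$c=2^{-p}e^{-\lambda(p-1)},\qquad\kappa=c/C_1,\qquad\eta=e^{-\lambda}\Psi(\kappa/2)\in(0,1).$$

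Let $d>0$, $0<\ell\le1/(2N)$, $\rho\ge1$ and $\theta=\ell^pd^{2-p}$. For $t_0\le t\le t_0+\theta$ set

$$V(t,x)=d\,e^{-\lambda\tau}\Psi(z),\qquad\tau=\frac{t-t_0}\theta,\qquad z=\kappa\tau-\frac{|x-x_0|-\rho}\ell .$$

Where $\Psi'(z)\ne0$ we have $|x-x_0|\ge\frac12$, and so $(N-1)\ell/|x-x_0|\le1$. Thus $V$ is smooth and

$$d^{1-p}\ell^p(V_t-\Delta_pV)\le e^{-\lambda\tau}(\kappa\Psi'-\lambda\Psi)-e^{-\lambda(p-1)\tau}D .$$

For $0<z\le\frac12$ the right side is at most $c-2c=-c$. For $z\ge\frac12$ we have $\Psi\ge\frac14$, and the right side is at most $e^{-\lambda\tau}(2C_1-\lambda/4)\le-c$. Hence

$$V_t-\Delta_pV\le-c\,d^{p-1}\ell^{-p}\ \text{ on }\{V>0\},\qquad V\le d,\qquad|\nabla V|\le C_1d/\ell. \tag{6.1}$$

Let $u\ge-m$, with $m\ge0$, be either a renormalized solution in $\Omega=\mathbb R^N$ or a large solution in a bounded $\Omega$. For $j\ge m$ put $U=m+S_j(u)\ge0$. We take the representative of $U$ that is continuous in time with values in $L^1_{\rm loc}$.

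**Lemma 10.** *Let $d,\ell,\rho,\theta$ be as above, with $m\le d\le j$, $0\le t_0<t_0+\theta<T$ and*

$$H(d,2C_1d/\ell)\le c\,d^{p-1}\ell^{-p}. \tag{6.2}$$

*If $U(t_0)\ge d$ a.e. in $\Omega\cap B_\rho(x_0)$, then $U(t_0+\theta)\ge\eta d$ a.e. in $\Omega\cap B_{\rho+\kappa\ell/2}(x_0)$.*

*Proof.* Let $Z=V-U$. Then $Z(t_0)\le0$, because $V(t_0)\le0$ outside $B_\rho(x_0)$. On $\{Z>0\}$ we have $V>0$ and $|u|\le d$. In particular $S_j'(u)=1$ and $S_j''(u)=0$ there.

Put $w=2C_1d/\ell$ and consider a point of $\{Z>0\}$. If $|\nabla u|\le w$, then $g\le H(d,w)\le c\,d^{p-1}\ell^{-p}$. If $|\nabla u|>w$, then $|\nabla Z|\ge|\nabla u|/2$, and (G1) gives

$$g\le\Gamma|\nabla Z|^p,\qquad\Gamma=2^p(\gamma_d+g_dw^{-p}).$$

By (6.1), in both cases

$$V_t-\Delta_pV+g\le\Gamma|\nabla Z|^p\quad\text{on }\{Z>0\}. \tag{6.3}$$

If $\Omega=\mathbb R^N$, then $Z^+$ is supported in a fixed ball. If $u$ is a large solution, then $0\le Z^+\le d-T_du$, so $Z^+\in L^p(t_0,t_0+\theta;W_0^{1,p}(\Omega))$. In the latter case the flux and source terms in the equation for $S_j(u)$ belong to $L^{p'}(\Omega_T)$ and $L^1(\Omega_T)$ respectively.

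We may therefore test the equation for $Z$ with $\phi(Z)$, where $\phi(s)=\exp(2^{p-2}\Gamma s^+)-1$. Let $\Phi(s)=\int_0^s\phi$. Use (6.3) and the inequality

$$(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi')\cdot(\xi-\xi')\ge2^{2-p}|\xi-\xi'|^p .$$

We obtain

$$\int\Phi(Z(t_0+\theta))+\iint_{\{Z>0\}}\big(2^{2-p}\phi'(Z)-\Gamma\phi(Z)\big)|\nabla Z|^p\le0 .$$

The factor in parentheses equals $\Gamma>0$. So $U\ge V$ at time $t_0+\theta$. At that time $V\ge\eta d$ on $B_{\rho+\kappa\ell/2}(x_0)$. ∎

### A chain of scales

**Lemma 11.** *Suppose that (KO) fails. For each integer $n\ge N$ there are finitely many pairs $(d_1,\ell_1),\dots,(d_I,\ell_I)$ satisfying (6.2) and*

$$\ell_i\le\frac1{2N},\qquad d_{i+1}\le\eta d_i,\qquad\eta d_I\ge n,\qquad\frac\kappa2\sum_i\ell_i\ge4n,\qquad\sum_i\ell_i^pd_i^{2-p}\le\frac1n .$$

*Proof.* Let $\delta=\kappa/(10n^2)$ and $c_*=c(2C_1)^{-p}<1$. For $\nu\in\mathbb N$ define

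$$d(\nu)=\min\Big\{\frac{c_*}2\sigma(2^\nu),\ \frac{\delta2^\nu}{2C_1}\Big\},\qquad\ell(\nu)=2C_12^{-\nu}d(\nu)\le\delta .$$

Then $\sum_\nu\ell(\nu)=\infty$. Indeed, either $\ell(\nu)=\delta$ infinitely often, or a tail of this series is a multiple of a tail of $\sum2^{-\nu}\sigma(2^\nu)$.

If $d(\nu)\ge1$, then $s=d(\nu)/c_*$ lies in $[1,\sigma(2^\nu))$. Hence

$$H(d(\nu),2^\nu)\le H(s,2^\nu)<\frac{2^{\nu p}}s=c\,d(\nu)^{p-1}\ell(\nu)^{-p},$$

which is (6.2).

Fix an integer $e_0$ with $2^{e_0}\ge n/\eta$. The indices with $d(\nu)<2^{e_0}$ contribute a finite amount to $\sum\ell(\nu)$. Divide the other indices into the groups

$$\{\nu:\ 2^e\le d(\nu)<2^{e+1}\},\qquad e\ge e_0 .$$

In a nonempty group, the sum of the $\ell(\nu)$ is at most four times the term with the smallest index. Keep only that index from each group. The resulting series still diverges.

Choose an integer $q$ with $2^{1-q}\le\eta$. The series still diverges when $e$ is restricted to a suitable residue class modulo $q$. For any two remaining indices, the smaller value of $d$ is at most $\eta$ times the larger.

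Select finitely many of these indices so that $4n\le\frac\kappa2\sum\ell(\nu)\le4n+1$, and order them by decreasing $d$. Since $p\ge2$ and $d_i\ge1$,

$$\sum_i\ell_i^pd_i^{2-p}\le\delta\sum_i\ell_i\le\frac{10n\delta}\kappa=\frac1n . \qquad ∎$$

### Conclusion of the proof

Let $D_n$ be the first height $d_1$ in Lemma 11. Take $n>\max\{N,m,1/T\}$ and $j\ge D_n$. Applying Lemma 10 successively along the chain gives a time $t_n\le1/n$ such that

$$U(0)\ge D_n\ \text{ in }\Omega\cap B_1(x_0)\quad\Longrightarrow\quad U(t_n)\ge n\ \text{ in }\Omega\cap B_{4n+1}(x_0). \tag{6.4}$$

On the other hand, for every ball $\omega\Subset\Omega$, every $j\ge m$ and every $t$,

$$\int_\omega U(t)\le m|\omega|+\|u\|_{L^\infty(0,T;L^1(\omega))}. \tag{6.5}$$

For (i), choose $0\le\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Let $x_n=(4n,0,\dots,0)$ and

$$u_0(x)=\sum_{n\ge N}D_n\,\chi(x-x_n).$$

This function is smooth and nonnegative, and it depends only on $N,p,H$. If a solution bounded from below existed, (6.4) with $x_0=x_n$ would give $U(t_n)\ge n$ on $B_1(0)$ for all large $n$. This contradicts (6.5).

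For (ii), choose $x_0$ with $B_1(x_0)\cap\Omega=\emptyset$. The premise of (6.4) then holds trivially, and $\Omega\subset B_{4n+1}(x_0)$ for large $n$. This again contradicts (6.5). ∎

## References

[B] M.-F. Bidaut-Véron, *Local and global estimates of solutions of Hamilton–Jacobi parabolic equation with absorption*, arXiv:1407.1969.

[BD] M.-F. Bidaut-Véron, N. A. Dao, *$L^\infty$ estimates and uniqueness results for nonlinear parabolic equations with gradient absorption terms*, Nonlinear Anal. 91 (2013), 121–152.

[BG] L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989), 149–169.

[BGV] L. Boccardo, T. Gallouët, J. L. Vázquez, *Solutions of nonlinear parabolic equations without growth restrictions on the data*, Electron. J. Differential Equations 2001, No. 60, 1–20.

[BMP] L. Boccardo, F. Murat, J.-P. Puel, *Existence of bounded solutions for nonlinear elliptic unilateral problems*, Ann. Mat. Pura Appl. 152 (1988), 183–196.

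[D] E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.

[DH] E. DiBenedetto, M. A. Herrero, *Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$*, Arch. Rational Mech. Anal. 111 (1990), 225–290.

[DPP] J. Droniou, A. Porretta, A. Prignet, *Parabolic capacity and soft measures for nonlinear equations*, Potential Anal. 19 (2003), 99–161.

[FQS] P. Felmer, A. Quaas, B. Sirakov, *Solvability of nonlinear elliptic equations with gradient terms*, J. Differential Equations 254 (2013), 4327–4346.

[G] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[La] R. Landes, *On the existence of weak solutions for quasilinear parabolic initial-boundary value problems*, Proc. Roy. Soc. Edinburgh Sect. A 89 (1981), 217–237.

[LeP] F. Leoni, B. Pellacci, *Local estimates and global existence for strongly nonlinear parabolic equations with locally integrable data*, J. Evol. Equ. 6 (2006), 113–144.

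[Li] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

[LM] R. Landes, V. Mustonen, *A strongly nonlinear parabolic initial boundary value problem*, Ark. Mat. 25 (1987), 29–40.

[LP] T. Leonori, F. Petitta, *Local estimates for parabolic equations with nonlinear gradient terms*, Calc. Var. Partial Differential Equations 42 (2011), 153–187; arXiv:1411.2545.

[MP] S. Moll, F. Petitta, *Large solutions for nonlinear parabolic equations without absorption terms*, arXiv:1409.8476.

[MRS] L. Mari, M. Rigoli, A. G. Setti, *Keller–Osserman conditions for diffusion-type operators on Riemannian manifolds*, arXiv:0904.4647.

[NV] T. Nguyen Phuoc, L. Véron, *Initial trace of positive solutions of a class of degenerate heat equation with absorption*, arXiv:1101.1576.

[Po] A. Porretta, *Existence results for nonlinear parabolic equations via strong convergence of truncations*, Ann. Mat. Pura Appl. 177 (1999), 143–172.

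[Si] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987), 65–96.

[SS] B. Sirakov, A. Sobral, *Keller–Osserman and Harnack type results for nonlinear elliptic PDE with unbounded ingredients*, arXiv:2510.23834.

[SV] A. Shishkov, L. Véron, *Admissible initial growth for diffusion equations with weakly superlinear absorption*, arXiv:1503.08532.
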